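# A quantum–classical correspondence without exceptional parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arends and Hilgert described the first band Ruelle resonant states of a compact locally symmetric space of rank one at the exceptional parameters. We prove a correspondence in every rank, at every parameter, and for all bands, including Jordan blocks. The resonant states are identified with joint eigensections of the invariant differential operators on a flat bundle, and the first band is cut out by one first-order equation. As a consequence we obtain a sharp bound on Jordan blocks. In rank one we also replace the infinite system of equations of Arends and Hilgert by a single eigenvalue equation for the Bochner Laplacian.

## 1. Introduction

### 1.1. Setting

Let $G=KAN$ be a connected noncompact real semisimple Lie group with finite centre, and let $\Gamma$ be a torsion-free cocompact lattice. We use the standard notation $\mathfrak g=\mathfrak k\oplus\mathfrak p$, $M=Z_K(A)$, $\bar{\mathfrak n}$, $\Sigma$, $W$, $\rho$. The simple restricted roots are $\alpha_1,\dots,\alpha_r$, with dual basis $H_1,\dots,H_r$ of $\mathfrak a$. Put $Q^+=\sum\mathbb N_0\alpha_i$.

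Fix a positive multiple $B$ of the Killing form. It defines the Casimir element $\Omega$ and a complex bilinear form $\langle\cdot,\cdot\rangle$ on weights. Let $(X_i)$ be an orthonormal basis of $\mathfrak p$.

The group $G$ acts on $\mathcal D'=\mathcal D'(\Gamma\backslash G)$ by right translation. For $(\sigma,V_\sigma)\in\hat M$, $\lambda\in\mathfrak a_{\mathbb C}^*$ and $j\ge1$, the generalized resonant states of order $j$ of the Weyl chamber flow are

$$\operatorname{Res}^j_\sigma(\lambda)=\Big\{u\in(\mathcal D'\otimes V_\sigma)^M:\ \operatorname{WF}(u)\subset(\mathfrak m+\mathfrak a+\mathfrak n)^\perp,\ (H-\lambda(H))^ju=0\ \ \forall H\in\mathfrak a\Big\}.$$

See [GGHW, HWW]; the convention of [HWW] differs by exchanging $\mathfrak n$ with $\bar{\mathfrak n}$ and $\lambda$ with $-\lambda$. In rank one these are the Pollicott–Ruelle states of the geodesic flow. Put $\operatorname{Res}^\infty_\sigma=\bigcup_j\operatorname{Res}^j_\sigma$.

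The *first band* is $\operatorname{Res}^1_\sigma(\lambda)^{\mathfrak n}$. For trivial $\sigma$ it is the space ${}^\Gamma H^{-\infty}_{\lambda+\rho}$ of [AH].

A polynomial $p$ on $\mathfrak a^*_{\mathbb C}$ is an element of $S(\mathfrak a_{\mathbb C})$. We write $p(\mathbf X+\eta)$ for the action of $p(\,\cdot+\eta)$.

### 1.2. Previous results

To my knowledge, the best results on the level of states are the following.

* **Rank one, first band.** The correspondence at non-exceptional parameters is due to Flaminio–Forni for surfaces, to [DFG] in constant curvature, and to [GHW2] in general. Exceptional parameters were treated for surfaces in [GHW1] and in general by Arends and Hilgert [AH]. For $\mathrm{Sp}(n,1)$, $F_4$, $\mathrm{SU}(2,1)$, and the first exceptional parameter of $\mathrm{SU}(n,1)$, the image in [AH] is described by an infinite, recursively defined system.
* **Rank one, bundles.** Küster and Weich [KW] treat the first band outside a discrete exceptional set. They also study its Jordan blocks and locate the higher bands.
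* **Higher rank.** Hilgert, Weich and Wolf [HWW] treat the scalar first band outside a union of hyperplanes.
* **Higher bands.** On compact quotients, a correspondence is known for surfaces [GHW1] and, outside an exceptional set, in constant curvature [DFG].

Exceptional parameters in higher rank are left open in the introduction of [AH]. The higher bands for general $G$ are left open in the introduction of [HWW]. See [Hi] for a survey, and [BO] for related results on divisors of zeta functions.

### 1.3. New results

Let $\mathbb D=\mathbb D(G/K)$, with Harish-Chandra isomorphism $D\mapsto\hat D\in\mathbb C[\mathfrak a^*_{\mathbb C}]^W$. For a finite-dimensional complex representation $F$ of $G$, put

$$E^j_F(\nu)=\Big\{f\in C^\infty(G/K,F):\ f(\gamma x)=\gamma f(x)\ \ \forall\gamma\in\Gamma,\quad (D-\hat D(\nu))^jf=0\ \ \forall D\in\mathbb D\Big\}.$$

Here $D$ acts componentwise. These are the generalized joint eigensections of the flat bundle on $\Gamma\backslash G/K$ defined by $F$.

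Suppose $F$ is irreducible, with $\mathfrak a$-weight spaces $F_\eta$. Then $F^N$ is the highest weight space $F_\Lambda$ and is an irreducible $M$-module $V_\sigma$. We say that $F$ has *top* $(\sigma,\Lambda)$. Extend $\mathfrak a$ to a Cartan subalgebra, order its roots compatibly, and let $\tilde\Lambda$ be the highest weight of $F$. Put

$$n_i(F)=\min\{\langle\tilde\Lambda,\tilde\alpha^\vee\rangle:\ \tilde\alpha\text{ simple},\ \tilde\alpha|_{\mathfrak a}=\alpha_i\}.$$

**Theorem A (all bands).** *Let $F$ have top $(\sigma,\Lambda)$ and put $\nu=\lambda+\Lambda+\rho$. Assume*

$$\operatorname{Re}\langle\nu,\alpha_i\rangle>0,\qquad \operatorname{Re}\lambda(H_i)>-n_i(F)-1\qquad(1\le i\le r).\tag{1}$$

*Then every $u\in\operatorname{Res}^j_\sigma(\lambda)$ is the $F_\Lambda$-component of a unique $U\in(\mathcal D'\otimes F)^{MN}$. For every $j$, the map*

$$\Phi:\operatorname{Res}^j_\sigma(\lambda)\to E^j_F(\nu),\qquad \Phi u(gK)=\int_K gk\cdot U(gk)\,dk,$$

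*is an isomorphism, and $D\circ\Phi=\Phi\circ\hat D(\mathbf X+\Lambda+\rho)$ for all $D\in\mathbb D$.*

*If $\sigma$ is trivial or $G$ is linear, such an $F$ exists for every $\lambda$. A single $F$ serves for all $\lambda$ with real part in a given bounded set.*

For example, take a compact hyperbolic $n$-manifold with $n\ge3$. Let $F$ be the space of harmonic polynomials of degree $m$ on $\mathbb R^{n,1}$. Let $\Delta_F$ be the nonnegative Laplacian of $\mathbb H^n$, acting componentwise on $\Gamma$-equivariant $F$-valued functions. Then for **every** $\lambda$ with $\operatorname{Re}\lambda>-m-1$,

$$\operatorname{Res}_1^j(\lambda)\cong\ker\big(\Delta_F+(\lambda+m)(\lambda+m+n-1)\big)^j .$$

The operator $\Delta_F$ is in general not self-adjoint, which allows it to record Jordan blocks.

For the first band, let $F'$ have top $(\sigma,\Lambda')$. Let $F''$ have top $(1,\omega)$ with $\omega$ strictly dominant; one can take $\omega=4\rho$. Let $F\subset F'\otimes F''$ be the Cartan product, whose top is $(\sigma,\Lambda'+\omega)$. For $f:G/K\to F$ define

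$$\mathcal Sf(gK)=\sum_i\big(1\otimes\operatorname{Ad}(g)X_i\big)\,\frac{d}{dt}\Big|_{0}f(g\exp(tX_i)K)\ \in F'\otimes F''.$$

**Theorem B (first band).** *Assume that $\operatorname{Re}(\lambda+\Lambda'+\rho)$ is dominant, and put $\nu=\lambda+\Lambda'+\omega+\rho$. Then the Poisson transform $u\mapsto\int_Kgk\cdot u(gk)\,dk$ is an isomorphism*

$$\operatorname{Res}^1_\sigma(\lambda)^{\mathfrak n}\ \cong\ \{f\in E^1_F(\nu):\ \mathcal Sf=\langle\nu+\rho,\omega\rangle f\}.$$

If $\sigma$ is trivial or $G$ is linear, a suitable $F'$ exists for every $\lambda$. Thus in every rank and at every parameter the first band is described by $r+1$ equations: one for each generator of $\mathbb D$, and one of first order.

Next, decompose $L^2(\Gamma\backslash G)=\widehat\bigoplus_s\mathcal H_s$ into irreducibles, with projections $\operatorname{pr}_s$. By Casselman's subrepresentation theorem [Wa], the Harish-Chandra module of $\mathcal H_s$ embeds in a normalized principal series $I(\delta_s,\xi_s)=\operatorname{Ind}_{MAN}^G(\delta_s\otimes e^{\xi_s})$. Put

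$$W(\lambda)=\{w\in W:\ w\lambda-\lambda\in\mathbb Z\Sigma\}.$$

**Theorem C (Jordan blocks and bands).** *Let $\sigma$ be trivial or $G$ linear, and let $\lambda$ be arbitrary.*

1. *If $p$ is a $W(\lambda)$-invariant polynomial with $p(0)=0$, then $p(\mathbf X-\lambda)=0$ on $\operatorname{Res}^\infty_\sigma(\lambda)$. In particular $\operatorname{Res}^\infty_\sigma(\lambda)=\operatorname{Res}^{d_W+1}_\sigma(\lambda)$, where $d_W$ is the number of reflections in $W$. There are no Jordan blocks if $W(\lambda)=1$.*
2. *The space $\operatorname{Res}^\infty_\sigma(\lambda)$ is the finite direct sum of its nonzero projections, and*
$$\dim\operatorname{pr}_s\operatorname{Res}^\infty_\sigma(\lambda)\le\sum_{w\in W}\dim\big(w\delta_s\otimes\sigma\otimes S(\bar{\mathfrak n})_{\lambda+\rho-w\xi_s}\big)^M.$$
*Equality holds if $I(\delta_s,\xi_s)$ is irreducible.*

In rank one, therefore, all Jordan blocks in all bands have size at most two. The bound $d_W+1$ is attained on products of surfaces having $1/4$ as a Laplace eigenvalue: take tensor products of the Jordan blocks in [GHW1].

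Finally we return to the exact setting of [AH]. Let $G$ have rank one, normalize $|\alpha_1|=1$, and identify $\mathfrak a^*_{\mathbb C}$ with $\mathbb C$. The table lists, for $\ell\in\mathbb N_0$ and $m=\ell+1$, the exceptional parameters $\mu_\ell$ and the highest weight $\kappa$ of the minimal $K$-type $(\tau,V)$ of the socle of $H_{\mu_\ell}$. Both are taken from [AH, §4]. The last column defines $\varepsilon_\ell$.

| $G$ | $\mu_\ell$ | $\kappa$ | $\varepsilon_\ell$ |
|---|---|---|---|
| $\mathrm{SO}_0(n,1)$, $n\ge3$ | $-\rho-\ell$ | $me_1$ | $\ell+n-1$ |
| $\mathrm{SU}(n,1)$, $n\ge2$ | $-\rho-2\ell$ | $m(e_1-e_n)$ | $4(\ell+n)$ |
| $\mathrm{Sp}(n,1)$, $n\ge2$ | $-\rho-2\ell+2$ | $m(e_1+e_2)$ | $8(\ell+2n)$ |
| $F_{4(-20)}$ | $-\rho-2\ell+6$ | $me_1$ | $16(\ell+8)$ |

Let $\mathcal C\subset V\otimes\mathfrak p_{\mathbb C}$ be the sum of the Cartan products of $V$ with the irreducible summands of $\mathfrak p_{\mathbb C}$.

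**Theorem D (one equation suffices).** *On the bundle $\Gamma\backslash G\times_KV$ one has $\nabla^*\nabla\ge\varepsilon_\ell$. The minimal $K$-type Poisson transform of [AH] is an isomorphism*

$${}^\Gamma H^{-\infty}_{\mu_\ell}\ \cong\ \ker(\nabla^*\nabla-\varepsilon_\ell)=\{f:\ \nabla f\text{ takes values in }\mathcal C\}.$$

For $\mathrm{SO}_0(n,1)$, and for $\mathrm{SU}(n,1)$ with $n\ge3$ and $\ell\ge1$, the first-order description is already in [AH]. In all other cases it replaces their infinite system.

### 1.4. Sources of the ideas

Moving a parameter by tensoring with a finite-dimensional representation is the Jantzen–Zuckerman translation principle. Lemma 2 is a form of the description of highest weight vectors in tensor products in [PRV]. Nilpotence of resonant states under horocyclic derivatives goes back to [DFG]. Flat non-unitary Laplacians were studied by Müller [Mü]. Theorem C is close in spirit to the theory of Jacquet modules [HS].

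The first-order system in Theorem D is that of Stein and Weiss [SW], and Lemma 6 is a conformal weight Weitzenböck formula of Gauduchon's type. For $\mu_\ell\le-\rho$, Lemma 7 is closely related to the uniqueness results of [VZ].

## 2. Resonant states as highest weight vectors

**Lemma 1.** *Let $v\in\mathcal D'$ with $\operatorname{WF}(v)\subset(\mathfrak m+\mathfrak a+\mathfrak n)^\perp$. If $(H_i-z)^jv=0$ and $\operatorname{Re}z>0$, then $v=0$.*

*Proof.* Differential operators do not enlarge wavefront sets, so by induction we may assume $j=1$.

Let $L=\sum Y_a^2$ for a basis $(Y_a)$ of $\bar{\mathfrak n}$. This operator is elliptic on $\operatorname{WF}(v)$. Apply a microlocal parametrix of $L^q$, which has order $-2q$, to $v$. For large $q$ this gives $v=L^qv_1+v_2$ with $v_1,v_2\in L^2(\Gamma\backslash G)$.

Let $a_t=\exp tH_i$. For smooth $\varphi$ put $\varphi_t(g)=\varphi(ga_{-t})$. Since $\operatorname{Ad}(a_t)$ is bounded on $\bar{\mathfrak n}$ for $t\ge0$, both $\varphi_t$ and $L^q\varphi_t$ are bounded in $L^2$ for $t\ge 0$. Hence $e^{tz}\langle v,\varphi\rangle=\langle v,\varphi_t\rangle$ is bounded, which forces $\langle v,\varphi\rangle=0$. ∎

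Let $F$ have top $(\sigma,\Lambda)$. Call $\beta\in Q^+$ *deep* if $\beta(H_i)\ge n_i(F)+1$ for some $i$.

**Lemma 2.** *Let $Y$ be $\mathcal D'$ or a finite-dimensional representation of $G$.*

(a) *The $MA$-equivariant projection $(Y\otimes F)^{\mathfrak n}\to Y\otimes F_\Lambda$ is injective. Its image is annihilated by a power of $\mathfrak n$. The image contains every $u$ such that $\mathcal U(\mathfrak n)_\beta u=0$ for all deep $\beta$.*

(b) *If $\beta\in Q^+$ is not deep, then $F_{\Lambda-\beta}\cong\sigma\otimes S(\bar{\mathfrak n})_{-\beta}$ as $M$-modules.*

*Proof.* The lowest weight space $(F_\Lambda)^*$ of $F^*$ gives a surjection from a generalized Verma module,

$$\mathcal U(\mathfrak n)\otimes(F_\Lambda)^*\longrightarrow F^*.\tag{2}$$

Let $v$ be a lowest weight vector. By the standard presentation of finite-dimensional modules [Hu, §2.6], the kernel of (2) is generated by the lowest weight vectors $e_{\tilde\alpha}^{\langle\tilde\Lambda,\tilde\alpha^\vee\rangle+1}v$, with $\tilde\alpha$ simple.

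If $\tilde\alpha|_{\mathfrak a}=0$, this vector already vanishes in $(F_\Lambda)^*$. Otherwise $\tilde\alpha|_{\mathfrak a}=\alpha_i$ for some $i$, and the vector has $\mathfrak a$-weight $-\Lambda+q\alpha_i$ with $q\ge n_i(F)+1$. So the kernel lies in the sum of the spaces $\mathcal U(\mathfrak n)_\beta\otimes(F_\Lambda)^*$ with $\beta$ deep. Dualizing gives (b).

For (a), identify $(Y\otimes F)^{\mathfrak n}$ with $\operatorname{Hom}_{\mathfrak n}(F^*,Y)$. The projection becomes restriction to $(F_\Lambda)^*$. It is injective because (2) is surjective. A power of $\mathfrak n$ annihilates $F^*$, and hence the image. A linear map $u:(F_\Lambda)^*\to Y$ extends to $F^*$ exactly when $Z\otimes\phi\mapsto Zu(\phi)$ vanishes on the kernel of (2). The stated condition ensures this. ∎

**Lemma 3.** *There is a representation with top $(1,4\rho)$. If $\sigma$ is trivial or $G$ is linear, there are $F$ with top $(\sigma,\Lambda)$ for which all $n_i(F)$ and all $\langle\Lambda,\alpha_i\rangle$ are arbitrarily large.*

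*Proof.* The compact group $M$ acts on the real line $\bigwedge^{\dim\mathfrak n}\mathfrak n$ by $\pm1$. So the tensor square of this line is $MN$-fixed, of weight $4\rho$. It generates an irreducible submodule of $(\bigwedge^{\dim\mathfrak n}\mathfrak g_{\mathbb C})^{\otimes2}$ with top $(1,4\rho)$.

Taking the Cartan product with this module preserves $\sigma$. It increases every $n_i$ and every $\langle\Lambda,\alpha_i\rangle$ by at least a fixed positive amount. It therefore suffices to find one $F$ with top $M$-type $\sigma$. This is clear for trivial $\sigma$.

If $G$ is linear, the Stone–Weierstrass theorem shows that $\sigma$ occurs in the restriction of some finite-dimensional representation $Y$ of $G$. Take $F_0$ with trivial top $M$-type and all $n_i(F_0)$ large. By Lemma 2(a), $(Y\otimes F_0)^{\mathfrak n}\cong Y$ as $M$-modules. Hence some irreducible summand of $Y\otimes F_0$ has top $M$-type $\sigma$. ∎

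For any finite-dimensional $F$, using the diagonal action of $G$, put

$$\mathcal N_F^j(\nu)=\{U\in(\mathcal D'\otimes F)^{MN}:\ (H-(\nu-\rho)(H))^jU=0\ \ \forall H\in\mathfrak a\}.$$

**Proposition 4.** *Under the hypotheses of Theorem A, taking the $F_\Lambda$-component is an isomorphism $\mathcal N^j_F(\nu)\to\operatorname{Res}^j_\sigma(\lambda)$.*

*Proof.* On $\mathcal D'\otimes F_\Lambda$, the diagonal action of $H$ is its action on $\mathcal D'$ plus $\Lambda(H)$. So the component $u$ of $U\in\mathcal N^j_F(\nu)$ is $M$-invariant and satisfies $(H-\lambda(H))^ju=0$. By Lemma 2(a) it determines $U$ and is annihilated by a power of $\mathfrak n$.

Thus, for each vector field $Z$ in $\mathfrak m$, in $\mathfrak a$ or in $\mathfrak n$, some monic polynomial in $Z$ annihilates $u$. Microlocal elliptic regularity gives $\operatorname{WF}(u)\subset(\mathfrak m+\mathfrak a+\mathfrak n)^\perp$.

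Conversely, let $u\in\operatorname{Res}^j_\sigma(\lambda)$, and let $Z\in\mathcal U(\mathfrak n)_\beta$ with $\beta(H_i)\ge n_i(F)+1$. Then $Zu$ satisfies the wavefront condition and is annihilated by $(H_i-(\lambda+\beta)(H_i))^j$. By (1), $\operatorname{Re}(\lambda+\beta)(H_i)>0$. So $Zu=0$ by Lemma 1.

Lemma 2(a) now gives an $\mathfrak n$-invariant $U$ with component $u$. The projection is injective and $MA$-equivariant, so $U\in\mathcal N^j_F(\nu)$. ∎

## 3. The Poisson transform and Theorem A

Write $g\in K\exp(H(g))N$. We use the distributional form of Helgason's conjecture, due to Oshima and Sekiguchi [OS] and building on [K+]. See also [BS, Theorems 10.6 and 12.2].

> If $\operatorname{Re}\nu$ is dominant, then $P_\nu T(gK)=\int_KT(k)e^{-(\nu+\rho)H(g^{-1}k)}dk$ is a bijection from $\mathcal D'(K/M)$ onto the space of functions $f$ on $G/K$ that have at most exponential growth and satisfy $Df=\hat D(\nu)f$ for all $D\in\mathbb D$.

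**Proposition 5.** *Let $\operatorname{Re}\nu$ be strictly dominant, and let $F$ be any finite-dimensional representation of $G$. Then $\mathcal P_FU(gK)=\int_Kgk\cdot U(gk)\,dk$ is an isomorphism $\mathcal N^j_F(\nu)\to E^j_F(\nu)$, and $D\mathcal P_F=\mathcal P_F\hat D(\mathbf X+\rho)$.*

*Proof.* We first work on $G$, with scalar values. Let $S=\mathbb C[\mathfrak a^*_{\mathbb C}]$ and identify $\mathbb D$ with $S^W$. Let $I\subset S$ and $J\subset\mathbb D$ be the maximal ideals of $\nu$. Make the space $\mathcal B=\mathcal D'(G)^{MN}$ of right $MN$-invariant distributions an $S$-module by $p\mapsto p(\mathbf X+\rho)$. Put $\mathcal Pb(gK)=\int_Kb(gk)\,dk$. For $b(kan)=T(k)a^{\nu-\rho}$, the usual change of variables gives $\mathcal Pb=P_\nu T$.

*Step 1: $\mathcal P$ is $\mathbb D$-linear.* Represent $D$ by an element of $\mathcal U(\mathfrak g)^K$. It is congruent to some $q\in\mathcal U(\mathfrak a)$ modulo $\mathfrak k\,\mathcal U(\mathfrak g)+\mathcal U(\mathfrak g)\mathfrak n$. Then $D\mathcal Pb=\mathcal P(Db)=\mathcal P(qb)$. Testing on $b(kan)=a^{\xi-\rho}$, whose image is a spherical function, gives $q(\xi-\rho)=\hat D(\xi)$ for all $\xi$.

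*Step 2: growth.* Let $\mathcal M$ be the space of $f\in C^\infty(G/K)$ such that every $Df$, $D\in\mathbb D$, has at most exponential growth. An element $b\in\mathcal B$ annihilated by a power of $I$ is a finite sum $\sum T_q(k)\,q(\log a)\,a^{\nu-\rho}$, with polynomials $q$ and $T_q\in\mathcal D'(K/M)$. So $\mathcal Pb=\sum q(\partial_\nu)P_\nu T_q$.

Each $T_q$ has finite order, and the derivatives of the Poisson kernel in $k$ and $\nu$ grow at most exponentially. Together with Step 1, this gives $\mathcal Pb\in\mathcal M$.

*Step 3: generalized eigenspaces.* Let $L$ be a finite-dimensional $S$-module annihilated by a power of $I$. We claim that

$$\mathcal P:\operatorname{Hom}_S(L,\mathcal B)\to\operatorname{Hom}_{\mathbb D}(L,\mathcal M)\tag{3}$$

is bijective. For $\dim L=1$ this is the theorem quoted above.

Solving the equations along $A$ identifies the left side with $\operatorname{Hom}_{\mathbb C}(L,\mathcal D'(K/M))$. So it is exact in $L$. The right side is left exact. Choose a submodule $0\ne L'\ne L$ and assume the claim for $L'$ and $L/L'$. Injectivity for $L$ follows at once.

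Given $f$ on the right, write $f|_{L'}=\mathcal Pb'$, and extend $b'$ to $b$ on $L$ by exactness. Then $f-\mathcal Pb$ factors through $L/L'$, so it lies in the image. This proves the claim by induction.

Since $\nu$ has trivial stabilizer in $W$, the basic invariants are local coordinates at $\nu$. Hence $\mathbb D/J^j\to S/I^j$ is an isomorphism. Taking $L=S/I^j$ in (3), we see that $\mathcal P$ maps $\{b\in\mathcal B:I^jb=0\}$ bijectively onto $\{f\in\mathcal M:J^jf=0\}$. This bijection commutes with left translations.

*Step 4: twisting.* Tensor the bijection with $F$ and take $\Gamma$-invariants. By polarization, annihilation by $I^j$ or $J^j$ is equivalent to the conditions on $j$-th powers in our definitions.

The map $U\mapsto\tilde U$, $\tilde U(g)=g\cdot U(g)$, identifies $\mathcal D'\otimes F$ with the $\Gamma$-equivariant $F$-valued distributions on $G$. It turns the diagonal action into right translation. So the source becomes $\mathcal N^j_F(\nu)$.

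A continuous $\Gamma$-equivariant $f:G/K\to F$ has at most exponential growth, because $g^{-1}f(gK)$ is bounded on the compact space $\Gamma\backslash G$. The same applies to every $Df$. So the target becomes $E^j_F(\nu)$. ∎

**Proof of Theorem A.** The map $\Phi$ is the inverse of the isomorphism in Proposition 4, followed by $\mathcal P_F$. Proposition 5 gives bijectivity and the intertwining formula. Lemma 3 gives the existence of $F$. ∎

Under $U\mapsto\tilde U$, the map $\mathcal P_F$ is averaging over $K$ in the module $\mathcal D'\otimes F$. In the next two sections we regard $E^j_F(\nu)$ as a subspace of $(\mathcal D'\otimes F)^K$ in this way.

## 4. Proof of Theorem B

Put $Y=\mathcal D'\otimes F'$ and $\nu'=\nu-\omega$, and let $v_\omega$ span $(F'')^N$. Then $\operatorname{Re}\nu'$ is dominant and $\operatorname{Re}\nu$ is strictly dominant. The wavefront condition is automatic in the first band, so

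$$\operatorname{Res}^1_\sigma(\lambda)^{\mathfrak n}=\mathcal N^1_F(\nu)\cap(\mathcal D'\otimes F^N).$$

Let $U\in\mathcal N^1_F(\nu)$ and $f=\mathcal P_FU$. By Proposition 5, it suffices to show that $\mathcal Sf=\langle\nu+\rho,\omega\rangle f$ if and only if $U\in\mathcal D'\otimes F^N$.

Recall that on an $\mathfrak n$-invariant vector of weight $\eta-\rho$,

$$\Omega=\langle\eta,\eta\rangle-|\rho|^2+C_{\mathfrak m}.\tag{4}$$

Here $C_{\mathfrak m}$ is the Casimir element of $\mathfrak m$. It is nonnegative on finite-dimensional $M$-modules.

*Step 1: the equation as a Casimir condition.* Let $\Omega_Y$, $\Omega''$ and $\Omega_{\rm diag}$ be the Casimir operators of $Y$, of $F''$ and of $Y\otimes F''$. For dual bases $(Z_a)$, $(Z^a)$ of $\mathfrak g$,

$$\Omega_Y=\Omega_{\rm diag}+\Omega''-2\sum_a(1\otimes Z^a)Z_a^{\rm diag}.$$

On $K$-invariant vectors only the $\mathfrak p$-terms of the sum survive, and the sum equals $\mathcal S$. We have $\Omega_{\rm diag}f=(\langle\nu,\nu\rangle-|\rho|^2)f$ and $\Omega''=\langle\omega,\omega+2\rho\rangle$. So $\mathcal Sf=\langle\nu+\rho,\omega\rangle f$ is equivalent to $\Omega_Yf=(\langle\nu',\nu'\rangle-|\rho|^2)f$.

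The operator $\Omega_Y$ commutes with the diagonal action. Hence it preserves $\mathcal N^1_{F'\otimes F''}(\nu)$ and commutes with $\mathcal P_{F'\otimes F''}$, which is injective on that space by Proposition 5. The equation is therefore equivalent to

$$\Omega_YU=(\langle\nu',\nu'\rangle-|\rho|^2)U.\tag{5}$$

If $U\in\mathcal D'\otimes F^N$, then $U=y\otimes v_\omega$ with $y\in Y^{MN}$ of weight $\nu'-\rho$. So (5) follows from (4).

*Step 2: (5) implies $U\in Y\otimes v_\omega$.* Assume $U\neq0$ and write $U=\sum_{\beta\in Q^+}U_\beta$ with $U_\beta\in Y\otimes F''_{\omega-\beta}$. Choose $\beta$ of maximal height with $U_\beta\ne0$.

Take the component of $\mathfrak nU=0$ in $Y\otimes F''_{\omega-\beta}$. It shows that $U_\beta$ is $\mathfrak n$-invariant for the action on $Y$ alone. For that action its weight is $\nu'+\beta-\rho$. Since $U_\beta$ is $M$-invariant, $(C_{\mathfrak m}\otimes1)U_\beta=(1\otimes C_{\mathfrak m})U_\beta$. Now (4) and (5) give

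$$(1\otimes C_{\mathfrak m})U_\beta=-\big(2\langle\nu',\beta\rangle+|\beta|^2\big)U_\beta.$$

The eigenvalue must be nonnegative, while $\operatorname{Re}\langle\nu',\beta\rangle\ge0$. Hence $\beta=0$.

*Step 3: $F\cap(F'\otimes v_\omega)=F^N$.* The operator $\sum Z_a\otimes Z^a$ is scalar on $F$. Evaluating it on $F^N=(F')^N\otimes v_\omega$ shows that the scalar is $\langle\Lambda',\omega\rangle$.

Apply the operator to $x\otimes v_\omega\in F$ and take the component in $F'\otimes v_\omega$. This gives $H_\omega x=\langle\Lambda',\omega\rangle x$, where $H_\omega\in\mathfrak a$ is dual to $\omega$. Since $\omega$ is strictly dominant, $x\in(F')^N$.

By Steps 2 and 3, (5) implies $U\in\mathcal D'\otimes F^N$. ∎

## 5. Proof of Theorem C

Choose $F$ as in Theorem A. Each $\operatorname{pr}_s$ commutes with $G$, so it acts on all Sobolev spaces and on $\mathcal D'$. It preserves $\mathcal N^j_F(\nu)$, hence $\operatorname{Res}^j_\sigma(\lambda)$, and it commutes with $\Phi$. So $\Phi$ identifies $\operatorname{pr}_s\operatorname{Res}^\infty_\sigma(\lambda)$ with the generalized $\nu$-eigenspace of $\mathbb D$ in $(\mathcal H_s\otimes F)^K$.

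Fix $s$ and put $\delta=\delta_s$. Define

$$\mathcal V_\xi=(I(\delta,\xi)\otimes F)^K,\qquad\text{so that}\qquad(\mathcal H_s\otimes F)^K\subset\mathcal V_{\xi_s}.$$

In the compact picture $\mathcal V_\xi$ is a fixed finite-dimensional space, on which each $D\in\mathbb D$ acts polynomially in $\xi$.

We have $I(\delta,\xi)\otimes F\cong\operatorname{Ind}_{MAN}^G(\delta\otimes e^\xi\otimes F)$. Filter $F$ by $MAN$-submodules whose quotients are the weight spaces $F_\eta$. This gives:

> $(*)$ $\mathcal V_\xi$ has a $\mathbb D$-stable filtration with one quotient $(\delta\otimes F_\eta)^M$ for each weight $\eta$ of $F$. On that quotient $D$ acts by the scalar $\hat D(\xi+\eta)$.

**Part 1.** For $w\in W$ and $\eta$ a weight of $F$, consider the affine subspace

$$Z_{w,\eta}=\{(\xi,y):\ y=w(\xi+\eta)\}\subset\mathfrak a^*_{\mathbb C}\times\mathfrak a^*_{\mathbb C}.$$

Let $R(\xi,y)$ be a polynomial that is $W$-invariant in $y$ and vanishes on all the $Z_{w,\eta}$. Then $R(\xi,\cdot)\in\mathbb D$ annihilates $\mathcal V_\xi$ for every $\xi$. Indeed, for generic $\xi$ the points $\xi+\eta$ lie in distinct $W$-orbits. For such $\xi$ the module $\mathcal V_\xi$ is semisimple by $(*)$, and the assertion holds. It extends to all $\xi$ by polynomial dependence.

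We now construct a suitable $R$. Fix $j$ and put $z=(\xi_s,\nu)$. If no $Z_{w,\eta}$ contains $z$, the generalized $\nu$-eigenspace is zero by $(*)$, and there is nothing to prove. Otherwise fix $Z_{w_1,\eta_1}\ni z$.

If also $Z_{w,\eta}\ni z$, then $w^{-1}\nu-w_1^{-1}\nu=\eta-\eta_1\in\mathbb Z\Sigma$. So $ww_1^{-1}\in W(\nu)$. Moreover $W(\nu)=W(\lambda)$, because $W$ fixes $\Lambda$ and $\rho$ modulo $\mathbb Z\Sigma$. On such a subspace we have $y-\nu=w(\xi-\xi_s)$, and therefore

$$p(y-\nu)=p\big(w_1(\xi-\xi_s)\big).$$

Choose a polynomial $h$ with $h(z)=1$ that vanishes on every $Z_{w,\eta}$ not containing $z$, and vanishes to order $j$ at the points $(\xi_s,w\nu)$, $w\neq1$. These points differ from $z$ because $\nu$ is regular. Put

$$R_1(\xi,y)=h(\xi,y)\Big(p(y-\nu)-p\big(w_1(\xi-\xi_s)\big)\Big),\qquad R(\xi,y)=\sum_{w\in W}R_1(\xi,wy).$$

Then $R_1$ vanishes on all the $Z_{w,\eta}$, and so does $R$. Hence $R(\xi_s,\cdot)$ annihilates $\mathcal V_{\xi_s}$. With $I$ the maximal ideal of $\nu$, we have

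$$R(\xi_s,y)\equiv h(\xi_s,y)\,p(y-\nu)\pmod{I^j},$$

and $h(\xi_s,\cdot)$ is a unit modulo $I^j$. The intertwining formula in Theorem A now shows that $p(\mathbf X-\lambda)$ annihilates $\operatorname{pr}_s\operatorname{Res}^j_\sigma(\lambda)$. A distribution all of whose projections vanish is zero, so the first assertion follows.

The coinvariant algebra of $W$ vanishes in degrees above $d_W$, which gives the bound $d_W+1$. If $W(\lambda)=1$, we may take $p$ linear.

**Part 2.** By Part 1 and Theorem A, $\operatorname{Res}^\infty_\sigma(\lambda)\cong E_F^{d_W+1}(\nu)$. This space lies in the kernel of an elliptic operator on a compact manifold, so it is finite-dimensional. Hence it is the finite direct sum of its nonzero projections.

By $(*)$ and the regularity of $\nu$, the generalized $\nu$-eigenspace of $\mathcal V_{\xi_s}$ has dimension

$$\sum_{w\in W}\dim(\delta\otimes F_{w^{-1}\nu-\xi_s})^M=\sum_{w\in W}\dim(w\delta\otimes F_{\Lambda-\beta_w})^M,\qquad\beta_w=w\xi_s-\rho-\lambda.$$

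Neither $\beta_w$ nor $\operatorname{pr}_s\operatorname{Res}^\infty_\sigma(\lambda)$ depends on $F$. By Lemma 3 we may therefore choose $F$ so that no $\beta_w\in Q^+$ is deep. Terms with $\beta_w\notin Q^+$ vanish, and Lemma 2(b) turns the sum into the stated one.

The inclusion $(\mathcal H_s\otimes F)^K\subset\mathcal V_{\xi_s}$ gives the inequality. This inclusion is an equality when $I(\delta_s,\xi_s)$ is irreducible. ∎

## 6. Proof of Theorem D

We use two facts from [AH, §§3–4], which rest on work of Johnson and Wallach.

* The socle $\pi_\ell$ of $H_{\mu_\ell}$ is irreducible and unitarizable, and it contains $\tau$ exactly once.
* The $G$-equivariant Poisson transform $P^\tau:H_{\mu_\ell}^{-\infty}\to C^\infty(G\times_KV)$ is injective.

The Casimir eigenvalue of $H_{\mu_\ell}$ is $\mu_\ell^2-\rho^2$.

Let $(Z_a)$ now be a basis of $\mathfrak k$ that is orthonormal for $-B$. Let $c$ be the eigenvalue of $C_{\mathfrak k}=-\sum Z_a^2$ on $V$. On $V\otimes\mathfrak p_{\mathbb C}$ define the self-adjoint operator

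$$T=-\sum_a\tau(Z_a)\otimes\operatorname{ad}Z_a.$$

Then $2T$ is the Casimir operator of the tensor product minus those of the two factors. Let $\mathfrak p'$ be an irreducible summand of $\mathfrak p_{\mathbb C}$, with highest weight $\beta$. On $V\otimes\mathfrak p'$ the largest eigenvalue of $T$ is $b=\langle\kappa,\beta\rangle$, and it is attained exactly on the Cartan product. For $\mathrm{SU}(n,1)$ both summands give the same $b$. Thus

$$T\le b,\qquad \mathcal C=\ker(T-b).$$

Let $\mathfrak k_1$ be the ideal $\mathfrak{so}(n)$, $\mathfrak{su}(n)$, $\mathfrak{sp}(n)$ or $\mathfrak{so}(9)$ of $\mathfrak k$. The representation $\tau$ is trivial on the complementary ideal. On $\mathfrak k_1$ we have $\operatorname{tr}_{\mathfrak p}(\operatorname{ad}Z\operatorname{ad}Z')=2d\,B(Z,Z')$, with $d$ as below. This is checked on a Cartan subalgebra from the weights of $\mathfrak p_{\mathbb C}$.

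| $\mathfrak g$ | $\rho$ | weights of $\mathfrak p_{\mathbb C}$ | $\langle e_i,e_i\rangle$ | $d$ | $c$ | $b$ |
|---|---|---|---|---|---|---|
| $\mathfrak{so}(n,1)$ | $\frac{n-1}2$ | $\pm e_i$, and $0$ if $n$ is odd | 1 | 1 | $m(m+n-2)$ | $m$ |
| $\mathfrak{su}(n,1)$ | $n$ | $\pm(e_i-e_{n+1})$ | 2 | 2 | $4m(m+n-1)$ | $2m$ |
| $\mathfrak{sp}(n,1)$ | $2n+1$ | $\pm e_i\pm e_{n+1}$ | 2 | 4 | $4m(m+2n-1)$ | $2m$ |
| $\mathfrak f_{4(-20)}$ | $11$ | $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ | 4 | 8 | $4m(m+7)$ | $2m$ |

In each row, direct substitution gives

$$\varepsilon_\ell=dc/b=c+\rho^2-\mu_\ell^2.\tag{6}$$

For a unitary representation $\mathcal H$ of $G$ and $f\in(\mathcal H^\infty\otimes V)^K$, put $\nabla f=\sum X_if\otimes X_i$. Then $\nabla^*\nabla=-\sum X_i^2=c-\Omega$. For $\mathcal H=L^2(\Gamma\backslash G)$ this is the Bochner Laplacian.

**Lemma 6.** *We have $\|\nabla f\|^2\ge\varepsilon_\ell\|f\|^2$, with equality if and only if $\nabla f\in\mathcal H\otimes\mathcal C$.*

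*Proof.* Invariance of $B$ gives $T(v\otimes X_i)=\sum_l\tau([X_i,X_l])v\otimes X_l$. The $X_l$ are skew-symmetric on $\mathcal H^\infty$, and $Zf=-\tau(Z)f$ for $Z\in\mathfrak k$. Antisymmetrizing in $i$ and $l$, we obtain

$$(T\nabla f,\nabla f)=-\sum_{i,l}\big(\tau([X_i,X_l])X_lX_if,f\big)=-\tfrac12\sum_{i,l}\big(\tau([X_i,X_l])^2f,f\big)=dc\,\|f\|^2.$$

The last equality uses $\sum_{i,l}B(Z,[X_i,X_l])B(Z',[X_i,X_l])=-\operatorname{tr}_{\mathfrak p}(\operatorname{ad}Z\operatorname{ad}Z')$. By (6),

$$b\big(\|\nabla f\|^2-\varepsilon_\ell\|f\|^2\big)=\big((b-T)\nabla f,\nabla f\big).$$

Since $b>0$ and $b-T$ is nonnegative with kernel $\mathcal C$, the lemma follows. ∎

**Lemma 7.** *Up to equivalence, there is at most one irreducible unitary representation $\mathcal H$ with $(\mathcal H\otimes V)^K\ne0$ and $\Omega=c-\varepsilon_\ell$.*

*Proof.* Take $0\ne f=\sum f_a\otimes v_a\in(\mathcal H\otimes V)^K$, with $(v_a)$ an orthonormal basis of $V$. By Schur's lemma we may scale $f$ so that the $f_a$ are orthonormal. Define $\Psi:G\to\operatorname{End}V$ by

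$$\Psi(g)v_{a'}=\sum_a(gf_a,f_{a'})\,v_a.$$

This function is real analytic and $\Psi(e)=1$. By the $K$-invariance of $f$ and the equality case of Lemma 6,

$$\Psi(k_1gk_2)=\tau(k_2)^{-1}\Psi(g)\tau(k_1)^{-1},\qquad\sum_i(X_i\Psi)(g)v\otimes X_i\in\mathcal C\quad(v\in V).\tag{7}$$

Suppose two representations give different functions. Their difference $\Theta$ is analytic and nonzero, satisfies (7), and vanishes at $e$. Since $G=\exp(\mathfrak p)K$, there is a least $q\ge1$ for which the map

$$t:V\to V\otimes\mathfrak p_{\mathbb C}^{\otimes q},\qquad t(v)=\sum(X_{i_1}\cdots X_{i_q}\Theta)(e)v\otimes X_{i_1}\otimes\cdots\otimes X_{i_q},$$

is nonzero. By (7), $t$ is $K$-equivariant.

By minimality, right $K$-equivariance and the Poincaré–Birkhoff–Witt theorem, all derivatives of $\Theta$ of order less than $q$ vanish at $e$. Hence $t(v)$ is symmetric in its $q$ factors from $\mathfrak p_{\mathbb C}$.

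Let $T_l$ denote $T$ acting on $V$ and the $l$-th of these factors. Differentiating (7) gives $T_qt=bt$. By symmetry, $T_lt=bt$ for all $l$.

The Casimir operator of $V\otimes\mathfrak p_{\mathbb C}^{\otimes q}$ is $c+2\sum_lT_l+C'$, where $C'\ge0$ is the Casimir operator of $\mathfrak p_{\mathbb C}^{\otimes q}$. It acts by $c$ on the image of $t$, because $t$ is equivariant. Therefore $C't=-2qb\,t$. This is impossible, since $b>0$.

So any two such representations have the same $\Psi$. They share a nonzero diagonal matrix coefficient and are therefore equivalent. ∎

**Proof of Theorem D.** Lemma 6 gives the lower bound and the equality of the two target spaces. By (6), $P^\tau$ maps ${}^\Gamma H_{\mu_\ell}^{-\infty}$ into $\ker(\nabla^*\nabla-\varepsilon_\ell)$, and it is injective. It remains to compare dimensions.

The kernel is the sum of the spaces $(\mathcal H_s\otimes V)^K$ over those $s$ for which $\Omega=c-\varepsilon_\ell$ on $\mathcal H_s$. By (6), the contragredient $\pi_\ell^*$ satisfies the hypotheses of Lemma 7. So the contributing $\mathcal H_s$ are exactly those equivalent to $\pi_\ell^*$, and each contributes one dimension. The dimension of the kernel is thus the multiplicity of $\pi_\ell^*$ in $L^2(\Gamma\backslash G)$, which is finite.

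Each such $\mathcal H_s$ gives a $\Gamma$-invariant continuous functional on $(\pi_\ell^*)^\infty$, namely evaluation at $\Gamma e$. These functionals are linearly independent, because an equivariant map into $C^\infty(\Gamma\backslash G)$ is determined by its values at $\Gamma e$.

By the Casselman–Wallach theorem [Wa], $(\pi_\ell^*)^\infty$ is a quotient of $H^\infty_{-\mu_\ell}$. So the functionals define linearly independent elements of ${}^\Gamma H_{\mu_\ell}^{-\infty}$. This space therefore has at least the dimension of the kernel, and $P^\tau$ is onto. ∎
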